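\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremsec}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Ch}{\operatorname{Ch}(\Gamma)}
\newcommand{\St}{\operatorname{Stable}(\Gamma)}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\inj}{\textup{-inj}}
\newcommand{\cof}{\textup{-cof}}
\newcommand{\cell}{\textup{-cell}}
\newcommand{\ol}{\overline}

\begin{document}

\title{A direct construction of the homotopy theory of comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

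\begin{abstract}
Hovey showed that the unbounded chain complexes of comodules over an
amenable Hopf algebroid carry a proper symmetric monoidal model structure
whose weak equivalences are the homotopy isomorphisms, and whose homotopy
category has small dualizable generators. We give a short construction that
uses neither Bousfield localization nor an auxiliary model structure. It
rests on writing the augmented cobar complex as a filtered colimit of
bounded exact complexes of dualizable comodules. The inclusions of such
complexes into their cones are generating trivial cofibrations, so the model
structure is finitely generated.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Hopf algebroid} $(A,\Gamma)$ is the pair of coordinate rings of an
affine groupoid scheme, and a $\Gamma$-comodule is a representation of that
groupoid. The groups $\Ext^*_\Gamma(A,M)$ occur in topology as $E_2$-terms
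of Adams spectral sequences, so one wants a category in which they are
homotopy groups and $A$ behaves like a sphere. The usual derived category
falls short, since $A$ need not be small there.

Hovey~\cite{Hov04} found the remedy. Let $L$ be the cobar resolution of $A$.
For a complex of comodules $X$ and a dualizable comodule $P$, he sets
\[
\pi_n^P(X)=H_{-n}\Hom_\Gamma(P,L\wedge X),
\]
and inverts the \emph{homotopy isomorphisms}, the maps inducing isomorphisms
on all these groups. His main theorem says that, for amenable $(A,\Gamma)$,
these are the weak equivalences of a proper symmetric monoidal model
structure on the category $\Ch$ of unbounded complexes, that the monoid
axiom holds, and that the homotopy category $\St$ is a unital algebraic
stable homotopy category \cite[Theorems~5.1.4, 5.1.5, and~6.2]{Hov04}. He
begins with the projective model structure of~\cite{CH02} and forms a
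Bousfield localization of it. The weak equivalences of the localization must
then be identified, using horns in one direction and a transfinite induction
in the other. Further arguments determine the fibrations and the fibrant
objects.

Our aim is to prove all of this directly. Call a bounded complex of
dualizable comodules \emph{finite}, and call $X$ \emph{local} if every map
from an exact finite complex to $X$ is null-homotopic. We show that the cone
of $A\to L$ is a filtered colimit of exact finite complexes. One use of
duality then shows that, for local $X$, the factor $L$ can be dropped from
the definition of $\pi_*^P(X)$. This is just what Kan's recognition theorem
requires if we take the inclusions of finite complexes into their cones as
generating cofibrations, and those of exact finite complexes as generating
trivial cofibrations. The fibrations, the monoidal properties, and
naturality can all be read off from these generators.

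Several ingredients come from earlier work. That $\Gamma$ is a filtered
colimit of dualizable comodules whenever these generate is a theorem of
Sch\"appi~\cite[Theorem~1.3.1]{Sch12}; we include a proof. The passage from
$\Gamma$ to the cokernel of its unit is in \cite[Lemma~2.3.4]{Hov04}.
Applying the recognition theorem with trivial cofibrations built from a set
of exact complexes is the method of Cisinski and D\'eglise~\cite{CD09}, who
use it to invert the homology isomorphisms. Barthel, Heard, and
Valenzuela~\cite{BHV18} describe the $\infty$-category underlying Hovey's
model structure as a category of ind-objects, and
Pstr\k{a}gowski~\cite[Theorem~3.7]{Pst23} describes it as a category of
sheaves on dualizable comodules. These comparisons take the model structure
as given, but locality should be seen as a chain-level form of
Pstr\k{a}gowski's sheaf condition. What we add is the use of the cobar
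complex just described, and the construction that results from it. No result
of these papers is assumed in the proofs.

We need only that $(A,\Gamma)$ is flat and that the dualizable comodules
generate. These are two of the three conditions that define amenability; by
Sch\"appi's theorem and \cite[Proposition~2.3.3]{Hov04} they imply the
third. We also obtain finite generation of the model structure, which Hovey
states without proof for Adams Hopf algebroids and leaves open for amenable
ones \cite[after Corollary~5.2.5]{Hov04}.

Section~\ref{sec-comod} treats finite complexes and the cobar complex, and
Section~\ref{sec-groups} treats local complexes and homotopy groups. The
model structure is built in Section~\ref{sec-model}, where we also check
that it is Hovey's. Section~\ref{sec-stable} deals with $\St$.

\section{Comodules and finite complexes}\label{sec-comod}

The purpose of this section is to approximate the cobar complex by finite
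complexes. Throughout the paper, $(A,\Gamma)$ is a flat Hopf algebroid whose
dualizable comodules generate its category of comodules. We use generation
in the following form: each element of a comodule lies in the image of a map
from a dualizable comodule.

Our notation for the structure maps $\eta_L,\eta_R,\varepsilon,\chi$ and the
coaction $\psi$ is the usual one; see \cite[Appendix~1]{Rav86}. We write
$M\wedge M'$ for the tensor product of left $A$-modules with the diagonal
coaction, and $\Gamma\otimes(-)$ for the extended comodule functor, which is
right adjoint to the forgetful functor. Kernels and colimits of comodules
are computed in $A$-modules, so comodules and their complexes form
Grothendieck categories. In particular $\Ch$ is complete, and $\wedge$ makes
it closed symmetric monoidal by the adjoint functor theorem. In the graded
case the proofs are the same, with elements taken to be homogeneous and maps
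to preserve internal degree.

\subsection{Dualizable comodules}

We recall two standard facts.

\begin{lemma}\label{lem-basic}
Suppose $M$, $M'$, and $P$ are comodules.
\begin{enumerate}
\item[(a)] Composition with $\varepsilon\otimes 1$ is an isomorphism
\[
\Hom_\Gamma(M',\Gamma\wedge M)\cong\Hom_A(M',M).
\]
\item[(b)] $P$ is dualizable if and only if it is finitely generated and
projective over $A$. In that case its dual $DP$ has underlying module
$\Hom_A(P,A)$, and $\Hom_\Gamma(P,-)$ commutes with filtered colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\psi(m)=\sum m'\otimes m''$. The comodule map
$\theta_M\colon\Gamma\wedge M\to\Gamma\otimes M$ adjoint to
$\varepsilon\otimes1$ sends $x\otimes m$ to $\sum xm'\otimes m''$. It has
the inverse $x\otimes m\mapsto\sum x\chi(m')\otimes m''$, which proves~(a).

The forgetful functor is symmetric monoidal, so a dualizable comodule is
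finitely generated and projective. For the converse, note that a coaction on
$P$ amounts to the $\Gamma$-linear isomorphism
$\theta_P\colon\eta_L^*P\to\eta_R^*P$, subject to the unit and cocycle
identities. Its inverse transpose satisfies the same identities. This
defines the contragredient coaction on $\Hom_A(P,A)$, for which evaluation
and coevaluation are comodule maps. Finally, $\Hom_\Gamma(P,M)$ is the
kernel of $y\mapsto\psi(y)-1\otimes y$ on $DP\wedge M$, and this commutes
with filtered colimits.
\end{proof}

A comodule $M$ is \emph{relatively injective} if $\Hom_\Gamma(-,M)$ is exact
on $A$-split short exact sequences. By~(a), every $\Gamma\wedge M$ is
relatively injective.

\subsection{Finite complexes}

Differentials lower degree. The complex $S^nM$ is $M$ in degree $n$, and
$\Sigma$ is the shift. We write $i_X\colon X\to CX$ for the inclusion of $X$
into the cone of its identity map, and $D^nM$ for $CS^{n-1}M$. For complexes
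$X$ and $Y$, let $\Hom(X,Y)$ be the usual complex of graded comodule maps.
Then $[X,Y]=H_0\Hom(X,Y)$ is the group of chain homotopy classes.

\begin{definition}
A complex is \emph{finite} if it is bounded and all its terms are
dualizable.
\end{definition}

If $F$ is finite, then $\Hom(F,-)$ commutes with filtered colimits. A finite
complex $G$ is dualizable in $\Ch$ with finite dual $DG$, so
\begin{equation}\label{eq-dual}
[F,G\wedge X]\cong[F\wedge DG,X].
\end{equation}
An exact finite complex $E$ is a bounded exact complex of projective
$A$-modules, and is therefore contractible over $A$. Hence $DE$ and
$F\wedge E$ are again exact finite complexes.

As in \cite{Hov04}, a chain map $f$ is a \emph{projective equivalence} if
$\Hom_\Gamma(P,f)$ is a homology isomorphism for every dualizable $P$, and a
\emph{projective fibration} if $\Hom_\Gamma(P,f)$ is surjective for every
such $P$. A complex $X$ is \emph{projectively trivial} if $0\to X$ is a
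projective equivalence. A finite complex is built from complexes $S^nP$ by
finitely many degreewise split extensions, so $P$ may be replaced by an
arbitrary finite complex in all three definitions. Projective fibrations are
surjective, because the dualizable comodules generate.

\subsection{The cobar complex}

The next lemma is Sch\"appi's theorem, with the unit carried along.

\begin{lemma}\label{lem-Adams}
The map $\eta_L\colon A\to\Gamma$ is a filtered colimit, in the category of
comodules under $A$, of $A$-split monomorphisms $A\to P$ with $P$
dualizable.
\end{lemma}

\begin{proof}
Let $\cat C$ be the essentially small category of pairs $(P,a)$, where $P$
is dualizable and $a\colon P\to\Gamma$ is a comodule map. By
Lemma~\ref{lem-basic}, giving $a$ is the same as giving the element
$\varepsilon a$ of $DP$.

We first show that $\cat C$ is filtered. It has finite coproducts, so
consider two morphisms $f,g\colon(P,a)\to(P',a')$. The element
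$\varepsilon a'$ lies in the kernel of the comodule map
$D(f-g)\colon DP'\to DP$. Choose a dualizable $Q$, an element $q\in Q$, and
a map $h\colon Q\to DP'$ into this kernel with $h(q)=\varepsilon a'$. Let
$b\colon DQ\to\Gamma$ correspond to $q\in Q\cong DDQ$. Then $Dh$ is a
morphism $(P',a')\to(DQ,b)$, and $Dh\circ f=Dh\circ g$.

The natural map $\colim_{\cat C}P\to\Gamma$ is surjective by generation. To
see that it is injective, suppose $x\in P$ and $a(x)=0$. Choose a dualizable
$P'$ and a map $k\colon P'\to P$ into $\ker a$ whose image contains $x$.
Both $k$ and $0$ are morphisms $(P',0)\to(P,a)$, so $x$ vanishes in the
colimit.

Now replace $\cat C$ by the category of objects under $(A,\eta_L)$. This is
filtered and cofinal in $\cat C$, and each of its maps $A\to P$ is split
over $A$ by $\varepsilon a$.
\end{proof}

Suppose $A\to M$ is an $A$-split monomorphism of comodules with cokernel
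$\ol M$. Splicing the $A$-split short exact sequences
\begin{equation}\label{eq-splice}
0\to\ol M^{\wedge s}\to M\wedge\ol M^{\wedge s}\to\ol M^{\wedge(s+1)}\to0
\qquad(s\geq0)
\end{equation}
gives an exact complex
\[
N(M)=\bigl(A\to M\to M\wedge\ol M\to M\wedge\ol M^{\wedge2}\to\dotsb\bigr),
\]
with $A$ in degree $1$. Put $N=N(\Gamma)$. The part of $N$ in degrees
$\leq0$ is the \emph{cobar resolution} $L$, denoted $LA$ in \cite{Hov04}.
Thus $N$ is the mapping cone of the map $\eta\colon S^0A\to L$ given by
$\eta_L$.

\begin{proposition}\label{prop-cobar}
The complex $N$ is a filtered colimit of exact finite complexes.
\end{proposition}

\begin{proof}
The construction $N(M)$ is functorial and commutes with filtered colimits,
since cokernels and smash powers do. So $N=\colim N(P)$, with $A\to P$ as in
Lemma~\ref{lem-Adams}. Splicing only the first $n\geq1$ of the
sequences~\eqref{eq-splice} gives an exact subcomplex
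\[
A\to P\to\dotsb\to P\wedge\ol P^{\wedge(n-1)}\to\ol P^{\wedge n}
\]
of $N(P)$. It is finite, because $\ol P$ is an $A$-module summand of $P$.
These subcomplexes are natural in $P$ and their increasing union is $N(P)$,
so we take the colimit over $P$ and $n$ together.
\end{proof}

\section{Homotopy groups}\label{sec-groups}

In this section we determine the complexes whose homotopy groups can be
computed without resolving. They will be the fibrant objects.

\subsection{Local complexes}

\begin{definition}
A complex $X$ is \emph{local} if $[E,X]=0$ for every exact finite complex
$E$.
\end{definition}

\begin{theorem}\label{thm-local}
The following conditions on a complex $X$ are equivalent.
\begin{enumerate}
\item[(a)] $X$ is local.
\item[(b)] $\eta\wedge X\colon X\to L\wedge X$ is a projective equivalence.
\item[(c)] $X$ is projectively equivalent to a complex of relatively
injective comodules.
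\end{enumerate}
In particular, $L\wedge X$ is local for every $X$.
\end{theorem}

\begin{proof}
Assume~(a), and write $N=\colim E_\alpha$ as in
Proposition~\ref{prop-cobar}. For every finite $F$, the
isomorphism~\eqref{eq-dual} gives
\[
[F,N\wedge X]\cong\colim\,[F,E_\alpha\wedge X]
\cong\colim\,[F\wedge DE_\alpha,X]=0.
\]
Since $N\wedge X$ is the cone of $\eta\wedge X$, this proves~(b).

For any $X$, each term of $L\wedge X$ has the form $\Gamma\wedge M$. Hence
(b) implies~(c), and the last statement will follow once (c) is known to
imply~(a).

Locality is invariant under projective equivalence, so it remains to show
that $[E,X]=0$ when $E$ is exact and finite and the terms of $X$ are
relatively injective. As $E$ is bounded, this group involves only finitely
many terms of $X$. We may therefore assume that $X$ is bounded, and then, by
induction on its length, that it has a single nonzero term. In that case
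$\Hom(E,X)$ is exact, because $E$ is spliced from $A$-split short exact
sequences.
\end{proof}

\subsection{Homotopy isomorphisms}

Recall that $\pi_n^P(X)=[S^{-n}P,L\wedge X]$ for dualizable $P$. So $f$ is a
homotopy isomorphism exactly when $L\wedge f$ is a projective equivalence.
We call $X$ \emph{homotopically trivial} if all its homotopy groups vanish.

\begin{lemma}\label{lem-exact}
Homotopy groups commute with filtered colimits, and a short exact sequence
of complexes induces a natural long exact sequence of homotopy groups.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-basic}(a), the degree $n$ term of
$\Hom_\Gamma(P,L\wedge X)$ is
\[
\Hom_A\Bigl(P,\bigoplus_{s\geq0}\ol\Gamma^{\wedge s}\wedge X_{n+s}\Bigr).
\]
Here $P$ is finitely generated and projective, and $\ol\Gamma$ is flat, being
a summand of $\Gamma$. So this functor of $X$ is exact and commutes with
filtered colimits.
\end{proof}

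\begin{corollary}\label{cor-trivial}
Suppose $X$ is a complex.
\begin{enumerate}
\item[(a)] $X$ is projectively trivial if and only if it is local and
homotopically trivial. Hence projective equivalences are homotopy
isomorphisms.
\item[(b)] If $E$ is exact and finite, then $E\wedge X$ is homotopically
trivial.
\item[(c)] The map $\eta\wedge X\colon X\to L\wedge X$ is a homotopy
isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
A projectively trivial complex is local by definition, and a local $X$ is
projectively equivalent to $L\wedge X$ by Theorem~\ref{thm-local}. This
gives the first statement of~(a), and the second follows by taking cones.
For~(b), we have $[F,L\wedge E\wedge X]\cong[F\wedge DE,L\wedge X]=0$ for
finite $F$, since $L\wedge X$ is local. For~(c), the cone $N\wedge X$ is a
filtered colimit of complexes as in~(b).
\end{proof}

\section{The homotopy model structure}\label{sec-model}

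We now construct the model structure. For a set of maps $K$, we write
$K\inj$ for the maps with the right lifting property with respect to $K$,
and $K\cof$ for the maps with the left lifting property with respect to
$K\inj$. Transfinite compositions of pushouts of maps in $K$ form the class
$K\cell$.

We use Kan's recognition theorem \cite[Theorem~2.1.19]{Hov99} in the
following form. In a complete and cocomplete category, let $W$ be a
subcategory that contains the identities, is closed under retracts, and has
the two out of three property. Let $I$ and $J$ be sets of maps between
finitely presented objects. If
\[
J\cell\subseteq W\cap I\cof\qquad\text{and}\qquad I\inj=W\cap J\inj,
\]
then $W$ is the class of weak equivalences of a finitely generated model
structure with generating cofibrations $I$ and generating trivial
cofibrations $J$.

\subsection{Construction and basic properties}

Taking one complex from each isomorphism class, put
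\[
I=\{i_F\mid F\text{ is finite}\},\qquad
J=\{i_E\mid E\text{ is exact and finite}\}.
\]
The \emph{projective cofibrations} of \cite{Hov04} are the maps with the
left lifting property with respect to all projective fibrations that are
projective equivalences.

\begin{lemma}\label{lem-lift}
Suppose $p\colon X\to Y$ is a chain map.
\begin{enumerate}
\item[(a)] $p\in I\inj$ if and only if $p$ is a projective fibration with
projectively trivial kernel. Hence $I\cof$ is the class of projective
cofibrations.
\item[(b)] $p\in J\inj$ if and only if $p$ is a projective fibration with
local kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain map $CF\to X$ is the same as an element of degree $1$ in
$\Hom(F,X)$, and its restriction to $F$ is the boundary of that element. So
$p$ lifts against all shifts of $i_F$ exactly when the following holds: for
every cycle $z\in\Hom(F,X)$ and every $y\in\Hom(F,Y)$ with $dy=pz$, there is
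an $x$ with $dx=z$ and $px=y$. This says that $\Hom(F,p)$ is surjective with
exact kernel \cite[Proposition~2.3.5]{Hov99}.

Letting $F$ run over all finite complexes gives~(a). Letting it run over the
exact ones gives~(b), since these include the $D^nP$, and the maps
$\Hom(D^nP,p)$ are all surjective only if $p$ is a projective fibration.
\end{proof}

\begin{theorem}\label{thm-model}
Suppose $(A,\Gamma)$ is a flat Hopf algebroid whose dualizable comodules
generate. Then $\Ch$ has a finitely generated model structure, with
generating cofibrations $I$ and generating trivial cofibrations $J$, in which
\begin{enumerate}
\item[(a)] the weak equivalences are the homotopy isomorphisms;
\item[(b)] the cofibrations are the projective cofibrations; and
\item[(c)] the fibrations are the projective fibrations with local kernel.
\end{enumerate}
The fibrant objects are the complexes described in Theorem~\ref{thm-local},
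and $X\to L\wedge X$ is a natural weak equivalence to a fibrant object.
\end{theorem}

\begin{proof}
Let $W$ be the class of homotopy isomorphisms. It is closed under retracts
and has the two out of three property, and finite complexes are finitely
presented.

A pushout of $i_E\in J$ is injective with cokernel $\Sigma E$, which is
homotopically trivial by Corollary~\ref{cor-trivial}(b). So
$J\cell\subseteq W$ by Lemma~\ref{lem-exact}, and $J\cell\subseteq I\cof$
because $J\subseteq I$.

A projective fibration is surjective, so it lies in $W$ exactly when its
kernel is homotopically trivial. Lemma~\ref{lem-lift} and
Corollary~\ref{cor-trivial}(a) therefore give $I\inj=W\cap J\inj$, and the
recognition theorem applies. The remaining statements are
Lemma~\ref{lem-lift}, Theorem~\ref{thm-local}, and
Corollary~\ref{cor-trivial}(c).
\end{proof}

We call this the \emph{homotopy model structure}, and write $\St$ for its
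homotopy category.

\begin{theorem}\label{thm-properties}
The homotopy model structure has the following properties.
\begin{enumerate}
\item[(a)] It is symmetric monoidal and stable, and finite complexes are
cofibrant. If $Y$ is cofibrant and $X$ is fibrant, the group of maps
$Y\to X$ in the homotopy category is $[Y,X]$.
\item[(b)] It is proper.
\item[(c)] It satisfies the monoid axiom of \cite{SS00}.
\item[(d)] If $Y$ is cofibrant, then $Y\wedge-$ preserves weak equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
For~(a), recall that a degreewise split monomorphism with cokernel $H$ is a
pushout of $i_{\Sigma^{-1}H}$. It is thus a cofibration if $H$ is finite, and
a trivial cofibration if $H$ is also exact. In particular finite complexes,
including the unit $S^0A$, are cofibrant. The pushout product of $i_F$ and
$i_G$ is a degreewise split monomorphism with cokernel
$\Sigma F\wedge\Sigma G$, which is finite, and is exact if $F$ or $G$ is. The
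pushout product axiom need only be checked on generators
\cite[Corollary~4.2.5]{Hov99}, so the model structure is symmetric monoidal.

It follows that, for cofibrant $Y$, the inclusions of $Y$ into $CY$ and of
$Y\oplus Y$ into the usual cylinder are cofibrations. Chain homotopy
equivalences are weak equivalences, so this cylinder is a cylinder object.
Hence homotopy of maps from $Y$ to a fibrant object is chain homotopy,
cofiber sequences are mapping cone sequences, and suspension is the
invertible functor $\Sigma$.

For~(b), cofibrations are injective and fibrations are surjective. The
pushout of a map along an injection gives a map of short exact sequences
that is the identity on cokernels. The pullback of a map along a surjection
gives one that is the identity on kernels. Now use Lemma~\ref{lem-exact} and
the five lemma.

For~(c), we must show that transfinite compositions of pushouts of maps
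$j\wedge X$ are weak equivalences, where $j$ is a trivial cofibration and
$X$ is arbitrary. By Lemma~\ref{lem-exact}, injective homotopy isomorphisms
are closed under pushouts, transfinite compositions, and retracts. It is
therefore enough that $i_E\wedge X$ be one for $i_E\in J$, and this is
Corollary~\ref{cor-trivial}(b).

For~(d), let $f$ be a homotopy isomorphism. If $Y$ is finite, then
$[F,L\wedge Y\wedge f]\cong[F\wedge DY,L\wedge f]$ is an isomorphism for all
finite $F$. A general cofibrant $Y$ is a retract of a transfinite
composition, starting at $0$, of degreewise split inclusions with finite
cokernels. The result follows by induction from Lemma~\ref{lem-exact}.
\end{proof}

\subsection{Comparison with the localized model structure}
\label{subsec-local}

Hovey defines his model structure as a localization, so we must check that
it agrees with ours. This plays no part in the construction above.

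The projective model structure of \cite{CH02} is also given by the
recognition theorem. Take $W$ to be the projective equivalences, keep $I$,
and replace $J$ by the set $J_0$ of those $i_E$ with $E$ contractible. The
proof of Lemma~\ref{lem-lift} shows that $J_0\inj$ is the class of
projective fibrations, so $I\inj=W\cap J_0\inj$. Pushouts of maps in $J_0$
are chain homotopy equivalences and $W$ is closed under filtered colimits,
so $J_0\cell\subseteq W$. In this model structure every object is fibrant,
and Theorem~\ref{thm-properties}(a) holds with the same proof, reading
``contractible'' for ``exact''. Let $\cat D$ be its homotopy category.

Let $T$ be the set of maps $\eta\wedge S^nP$, for $P$ dualizable and
$n\in\mathbb Z$. A complex $X$ is \emph{$T$-local} if $\map(t,X)$ is a weak
equivalence for all $t\in T$, where $\map$ is the derived mapping space. A
map $f$ is a \emph{$T$-local equivalence} if $\map(f,X)$ is a weak
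equivalence for all $T$-local $X$. The \emph{Bousfield localization} at $T$
is the model structure with the same cofibrations and these weak
equivalences \cite[Chapter~3]{Hir03}. By stability, $\map(Y,X)$ is a loop
space with homotopy groups $\cat D(\Sigma^kY,X)$. Since $T$ is closed under
shifts, both definitions can be stated with $\cat D(-,X)$ in place of
$\map(-,X)$.

\begin{proposition}\label{prop-compare}
The homotopy model structure is the Bousfield localization of the projective
model structure at $T$.
\end{proposition}

\begin{proof}
Suppose $X$ is local. The two model structures have a common cofibrant
replacement functor $Q$, so
\[
\cat D(Y,X)\cong[QY,X]\cong\St(Y,X)
\]
naturally in $Y$. The maps of $T$ are homotopy isomorphisms by
Corollary~\ref{cor-trivial}(c), so $X$ is $T$-local.

Conversely, suppose $X$ is $T$-local. Then $\cat D(N\wedge F,X)=0$ for
$F=S^nP$, and hence, by induction on length, for all finite $F$. If $E$ is
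exact and finite, then $L\wedge E$ is projectively trivial by
Corollary~\ref{cor-trivial}(b), so $N\wedge E\cong\Sigma E$ in $\cat D$.
Thus $[\Sigma E,X]=0$, and $X$ is local.

So $f$ is a $T$-local equivalence exactly when $\St(f,X)$ is bijective for
all fibrant $X$. This means that $f$ is invertible in $\St$, that is, a
homotopy isomorphism.
\end{proof}

\subsection{Naturality}

The generators also give the naturality results of
\cite[Section~5.3]{Hov04}.

\begin{proposition}
Suppose $\Phi\colon(A,\Gamma)\to(A',\Gamma')$ is a map of Hopf algebroids,
both satisfying our standing hypotheses. Then $\Phi_*=A'\otimes_A-$ is a left
Quillen functor of homotopy model structures. If it is an equivalence on
comodules, it is a Quillen equivalence that preserves and reflects homotopy
isomorphisms.
\end{proposition}

\begin{proof}
The functor $\Phi_*$ preserves colimits, so it has a right adjoint. It
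preserves finite complexes, and it preserves their exactness because exact
finite complexes are contractible over $A$. So it carries $I$ into $I$ and
$J$ into $J$. These sets are defined in terms of the symmetric monoidal
abelian category of comodules. If $\Phi_*$ is an equivalence, it therefore
identifies them, and with them the two model structures.
\end{proof}

\section{The stable category}\label{sec-stable}

It remains to describe $\St$. We use two general results. The homotopy
category of a stable symmetric monoidal model category is triangulated, with
a compatible closed symmetric monoidal structure; see
\cite[Chapters~4, 6, and~7]{Hov99} and \cite{May01}. If such a category has
coproducts and a set of small dualizable weak generators, it is an
\emph{algebraic stable homotopy category} \cite[Theorem~2.3.2]{HPS97}. It is
\emph{unital} when its unit is small.

\begin{theoremsec}\label{thm-stable}
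Suppose $(A,\Gamma)$ is a flat Hopf algebroid whose dualizable comodules
generate. Then $\St$ and $\cat D$ are unital algebraic stable homotopy
categories, and the complexes $S^nP$, for $P$ dualizable, are small
dualizable weak generators of each. For such $P$, any complex $X$, any
comodule $M$, and $k\geq0$, there are natural isomorphisms
\[
\St(S^{-n}P,X)\cong\pi_n^P(X),\qquad
\St(S^0P,S^kM)\cong\Ext^k_\Gamma(P,M).
\]
\end{theoremsec}

\begin{proof}
The first isomorphism holds because $S^{-n}P$ is cofibrant and $L\wedge X$
is a fibrant replacement of $X$. It shows that the $S^nP$ are weak
generators of $\St$. Homotopy groups commute with direct sums by
Lemma~\ref{lem-exact}, so direct sums are coproducts in $\St$ and the $S^nP$
are small. In particular the unit $S^0A$ is small. The complexes $S^nP$ and
$S^{-n}DP$ are dual in $\Ch$, and they remain dual in $\St$ because they are
cofibrant. The same argument applies to $\cat D$, with $[S^{-n}P,X]$ in place
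of $\pi_n^P(X)$.

For the second isomorphism, Lemma~\ref{lem-exact} shows that the functors
$M\mapsto\pi_k^P(S^0M)$, $k\geq0$, form a $\delta$-functor. Its degree zero
part is $\Hom_\Gamma(P,M)$, since $M$ is the kernel of the first differential
of $L\wedge S^0M$. Every $M$ embeds in $\Gamma\wedge M$, and
$S^0(\Gamma\wedge M)$ is local. So by Theorem~\ref{thm-local},
\[
\pi_k^P\bigl(S^0(\Gamma\wedge M)\bigr)\cong[S^{-k}P,S^0(\Gamma\wedge M)]=0
\qquad(k>0).
\]
The $\delta$-functor is thus effaceable, and hence is $\Ext^*_\Gamma(P,-)$.
\end{proof}

\begin{thebibliography}{BHV18}

\bibitem[BHV18]{BHV18}
T.~Barthel, D.~Heard, and G.~Valenzuela, \emph{Local duality in algebra and
topology}, Adv. Math. \textbf{335} (2018), 563--663.

\bibitem[CD09]{CD09}
D.-C. Cisinski and F.~D\'eglise, \emph{Local and stable homological algebra
in Grothendieck abelian categories}, Homology Homotopy Appl. \textbf{11}
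(2009), no.~1, 219--260.

\bibitem[CH02]{CH02}
J.~D. Christensen and M.~Hovey, \emph{Quillen model structures for relative
homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{133}
(2002), no.~2, 261--293.

\bibitem[Hir03]{Hir03}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer.
Math. Soc., 1999.

\bibitem[Hov04]{Hov04}
M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid},
Contemp. Math., vol.~346, Amer. Math. Soc., 2004, pp.~261--304. Numbering as
in arXiv:math/0301229.

\bibitem[HPS97]{HPS97}
M.~Hovey, J.~H. Palmieri, and N.~P. Strickland, \emph{Axiomatic stable
homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem[May01]{May01}
J.~P. May, \emph{The additivity of traces in triangulated categories}, Adv.
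Math. \textbf{163} (2001), no.~1, 34--73.

\bibitem[Pst23]{Pst23}
P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic
category}, Invent. Math. \textbf{232} (2023), 553--681. Numbering as in
arXiv:1803.01804.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem[Sch12]{Sch12}
D.~Sch\"appi, \emph{A characterization of categories of coherent sheaves of
certain algebraic stacks}, arXiv:1206.2764, 2012.

\bibitem[SS00]{SS00}
S.~Schwede and B.~E. Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. (3) \textbf{80} (2000), no.~2, 491--511.

\end{thebibliography}

\end{document}
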